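# The Goussarov–Habiro conjecture for string links up to self $C_4$-moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Goussarov–Habiro conjecture predicts that two string links with the same Vassiliev invariants of degree $<n$, valued in arbitrary abelian groups, are $C_n$-equivalent. We prove this over the integers, in every degree and for any number of strands, up to self $C_4$-moves. For any $k$ we prove it up to self $C_k$-moves after inverting the primes smaller than $k/2$, a set which does not depend on the degree. We also prove the conjecture without extra moves for Brunnian string links on $m$ strands when $n\le 2m+2$. The main ingredient is an integral basis, in all degrees, for the first two layers of the Goussarov–Habiro Lie algebra filtered by the number of legs on one strand. The full conjecture is not settled here.

## 1. Introduction

### 1.1. Background

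Let $L(m)$ be the monoid of isotopy classes of string links on $m$ strands in $\mathbb D^2\times[0,1]$. Two string links are *$V_n$-equivalent* if they agree on every Vassiliev invariant of degree $<n$ with values in any abelian group. They are *$C_n$-equivalent* if they are related by *$C_n$-moves*, that is, by surgeries along simple tree claspers with $n+1$ leaves. Goussarov [Gou01] and Habiro [Hab00] proved that the second relation implies the first, and that the two agree for knots.

**Conjecture** (Goussarov–Habiro, [Hab00, Conjecture 6.13]). *For all $m$ and $n$, $V_n$-equivalent string links on $m$ strands are $C_n$-equivalent.*

Meilhan and Yasuhara proved the conjecture for $n\le 5$ [MY10]. Massuyeau [Mas07] identified it with a dimension subgroup problem for the nilpotent group $L(m)/C_n$. He deduced that $V_n$-equivalent string links differ by an element of finite order in that group. Dular [Dul24] reproved this by presenting the rational Goussarov–Habiro Lie algebra with tree diagrams, and raised the problem of the integral theory. Group theory alone cannot finish the argument, because the integral dimension subgroup property fails for general groups [Rip72].

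A *self $C_k$-move on strand $i$* is a $C_k$-move whose leaves all lie on that strand. Self $C_1$-moves generate link-homotopy, and self $C_2$-moves generate self delta-equivalence. These relations become finer as $k$ grows; see [FY09, HM08]. Up to link-homotopy, the conjecture follows from the work of Habegger–Lin [HL90] and Bar-Natan [BN95b], because Milnor invariants are then complete. For $k\ge2$ Milnor invariants no longer suffice.

### 1.2. Results and strategy

#### 1.2.1. Main result

Our main result is a Goussarov–Habiro theorem for these finer relations.

**Theorem 1** (Goussarov–Habiro theorem up to self $C_4$-moves). *Let $m,n,k\ge1$ and fix a strand $i$. Suppose that $\gamma,\gamma'\in L(m)$ become $C_n$-equivalent when strand $i$ is deleted. If $k\le4$, the following are equivalent:*

*(a) $\gamma$ and $\gamma'$ are related by $C_n$-moves and self $C_k$-moves on strand $i$;*

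*(b) $\gamma$ and $\gamma'$ agree on every Vassiliev invariant of degree $<n$, valued in any abelian group, that is unchanged by self $C_k$-moves on strand $i$.*

*For arbitrary $k$, condition (b) implies that $\gamma^{-1}\gamma'$ has finite order in the group of string links modulo the moves in (a). Every prime factor $p$ of this order satisfies $2p<k$.*

An induction on the number of strands removes the hypothesis on sub-string links.

**Theorem 2** (The conjecture up to self moves). *Any two $V_n$-equivalent string links $\gamma,\gamma'$ are related by $C_n$-moves and self $C_4$-moves. The self moves can be chosen to avoid any one prescribed strand.*

*For arbitrary $k$, the order of $\gamma^{-1}\gamma'$ modulo $C_n$-moves and self $C_k$-moves is finite, and its prime factors satisfy $2p<k$.*

For instance, only the prime $2$ can occur when $k\le6$, whatever the degree and the number of strands.

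**Corollary 3.** *For $k\le4$, string links on $m$ strands with the same Vassiliev invariants of degree $<km$ are related by self $C_k$-moves.*

When the number of strands is large compared with the degree, no extra moves are needed.

**Theorem 4** (The Brunnian range). *Let $\gamma,\gamma'\in L(m)$ be $V_n$-equivalent, and suppose that their corresponding proper sub-string links are $C_n$-equivalent. Then every prime factor $p$ of the order of $\gamma^{-1}\gamma'$ in $L(m)/C_n$ satisfies $p(m+1)<n$. In particular, $\gamma$ and $\gamma'$ are $C_n$-equivalent if $n\le 2m+2$.*

*Consequently, for a given $n$, the conjecture for all $m$ follows from the cases $m<n/2-1$.*

#### 1.2.2. Strategy and side results

Let $L_d(m)$ be the monoid of $C_d$-trivial string links. The Goussarov–Habiro Lie algebra is
$$\mathcal LL(m)=\bigoplus_{d\ge1}\mathcal L_dL(m),\qquad \mathcal L_dL(m)=L_d(m)/C_{d+1}.$$
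It is spanned by the classes $R(T)$ of clasper surgeries along tree diagrams $T$. Let $\mathcal K^j_d\subset\mathcal L_dL(m)$ be the span of those $R(T)$ for which $T$ has at least $j$ legs on strand $m$.

Nothing is assumed about torsion in $\mathcal LL(m)$. We show that the top two layers of this filtration have none.

**Theorem 5** (The first two layers, see Theorem 3.2.3). *The quotient $\mathcal K^1/\mathcal K^2$ is the free Lie ring on $m-1$ generators. For $d\ge2$, the group $\mathcal K^2_d/\mathcal K^3_d$ is free abelian, with a basis indexed by the words of length $d-1$ in $m-1$ letters. It vanishes for $d=1$.*

Generators come from the integral $\mathrm{STU}^2$ relation. Their independence comes from Dular's tree preservation theorem and two weight systems.

The passage to Theorem 1 has two steps. First, a quotient with torsion-free graded pieces can be split off from a dimension subgroup problem, one infinite cyclic group at a time. By Theorem 5, this reduces the problem to string links that are trivial up to self $C_2$-moves on strand $m$. Second, such string links commute up to self $C_4$-moves, and the dimension subgroup problem is trivial for abelian groups. For larger $k$ they form a group of nilpotency class less than $k/2$, and the Lazard correspondence handles the large primes.

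Several ingredients have precedents. The reduction to dimension subgroups is Massuyeau's. The lemmas of Section 4.1 are filtered versions of classical arguments of Hall, Jennings, Lazard, Moran, Sandling and Tahara; see [Pas79, Tah82]. The weight systems are those used by Bar-Natan and Dancso for w-knotted objects [BND16]. Lemma 3.2.1 is close to a clasper manipulation in [MY10, §3].

### 1.3. Further directions

We have not been able to remove the self $C_4$-moves. The method would give self $C_6$-moves if it extended to a torsion-free third layer, but we have no reason to expect that layer to be torsion-free. Chord diagrams on two strands already have $2$-torsion in degree $5$, as found by Dogolazky and Kneissler, although Stanford computed that this class dies in the Vassiliev filtration [Sta02]. Any counterexample to the conjecture must be trivial modulo the moves of Theorem 2.

### 1.4. Notations

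Lower indices refer to degrees. Upper indices refer to the number of legs on strand $m$, or to the order of self moves on it. The lower central series of a group $P$ is written $\Gamma_cP$, with $\Gamma_1P=P$. Conjugating by a braid permutes the strands and preserves all the relations above, so we may take the distinguished strand to be the last one.

## 2. Tree diagrams with few legs on one strand

This section constructs rational weight systems that separate the trees with one or two legs on strand $m$.

### 2.1. Algebras of diagrams

Let $\mathcal A^{\mathrm{FI}}(m)_{\mathbb Q}$ be the algebra of uni-trivalent diagrams on $m$ strands modulo $\mathrm{STU}$ and $\mathrm{1T}$. Let $\mathcal D^T_d(m)$ be the set of tree diagrams of degree $d$, which have $d+1$ legs. For $j\ge1$, let $\mathcal I^j\subset\mathcal A^{\mathrm{FI}}(m)_{\mathbb Q}$ be the span of the chord diagrams having at least $j$ chords with both ends on strand $m$.

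A tree with exactly one leg on strand $m$ can be rooted at that leg. It then determines a bracket monomial $u(T)$ in letters $X_1,\dots,X_{m-1}$, where a leg on strand $i$ gives the letter $X_i$.

A *comb with ends $a,b$* is a tree in which every node lies on the path between the legs $a$ and $b$. Modulo $\mathrm{AS}$ and $\mathrm{IHX}$, a tree with two chosen legs is an integral combination of combs with these ends. This rewriting does not move the legs along the strands.

For $d\ge2$ and a word $\mathbf i=i_1\cdots i_{d-1}$ in $\{1,\dots,m-1\}$, fix a comb $T_{\mathbf i}$ with both ends on strand $m$. Its other legs, read from the second end on that strand to the first, lie on the strands $i_1,\dots,i_{d-1}$. Their order along those strands is chosen arbitrarily.

### 2.2. Two weight systems

Let $\mathfrak b$ be a finite-dimensional Lie algebra over $\mathbb Q$ that is unimodular, meaning that $\operatorname{tr}\operatorname{ad}x=0$ for all $x$. Give $\mathfrak g=\mathfrak b\ltimes\mathfrak b^*$ the invariant form which pairs $\mathfrak b$ with $\mathfrak b^*$.

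The usual construction [BN95a] assigns an element $W(D)\in U(\mathfrak g)^{\otimes m}$ to each diagram $D$, compatibly with $\mathrm{STU}$. If $(e_a)$ and $(e^a)$ are dual bases of $\mathfrak b$ and $\mathfrak b^*$, a chord carries the tensor
$$\sum_a(e_a\otimes e^a+e^a\otimes e_a).$$

Grade $U(\mathfrak g)$ by giving $\mathfrak b$ weight $0$ and $\mathfrak b^*$ weight $1$. We use the following maps.

- The projection $\lambda\colon U(\mathfrak g)\to U(\mathfrak b)$ onto weight $0$.
- The weight-preserving projection $\rho\colon U(\mathfrak g)\to U(\mathfrak g)/\mathfrak bU(\mathfrak g)\cong S(\mathfrak b^*)$. Its target is the space of polynomial functions on $\mathfrak b$.
- The weight $1$ component $\rho_1$ of $\rho$.

Set
$$w^0_{\mathfrak b}=(\rho^{\otimes(m-1)}\otimes\lambda)\circ W,\qquad w^1_{\mathfrak b}=(\rho^{\otimes(m-1)}\otimes\rho_1)\circ W .$$
We regard their values as polynomial maps of variables $x_i\in\mathfrak b$, one for each factor $S(\mathfrak b^*)$.

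**Lemma 2.2.1.** *The maps $w^0_{\mathfrak b}$ and $w^1_{\mathfrak b}$ are well defined on $\mathcal A^{\mathrm{FI}}(m)_{\mathbb Q}$. Moreover:*

*(i) for $j=0,1$, the map $w^j_{\mathfrak b}$ vanishes on $\mathcal I^{j+1}$ and on trees with at least $j+2$ legs on strand $m$;*

*(ii) if $T$ has exactly one leg on strand $m$, then $w^0_{\mathfrak b}(T)=\pm u(T)(x_1,\dots,x_{m-1})$;*

*(iii) $w^1_{\mathfrak b}(T_{\mathbf i})=\pm\operatorname{tr}(\operatorname{ad}x_m\operatorname{ad}x_{i_1}\cdots\operatorname{ad}x_{i_{d-1}})$.*

*The signs depend only on the diagrams.*

*Proof.* For $\xi\in\mathfrak b^*$ and $x,y\in\mathfrak b$ we have $[\xi,y](x)=\xi([y,x])$. Hence, for any linear map $A\colon\mathfrak b\to\mathfrak b$,
$$\sum_a[e^a,A(e_a)](x)=-\operatorname{tr}(\operatorname{ad}x\circ A).\tag{2.1}$$

An isolated chord inserts the central element $\sum_a(e_ae^a+e^ae_a)$. By (2.1) with $A=\mathrm{id}$ and unimodularity, this element equals $2\sum_ae_ae^a$. It has weight $1$ and lies in $\mathfrak bU(\mathfrak g)$, so all its multiples are killed by both $\lambda$ and $\rho$. This proves the $\mathrm{1T}$ relation.

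A chord with both ends on strand $m$ adds $1$ to the weight of the last tensor factor, and no chord lowers that weight. So $w^j_{\mathfrak b}$ vanishes on $\mathcal I^{j+1}$.

A tree of degree $d$ has $2d-1$ edges, each of weight $1$, and $d-1$ nodes, each of weight $-1$. Its tensor in $\mathfrak g^{\otimes(d+1)}$ therefore has weight $d$. It is a sum over the choice of one leg, the *head*, which carries $\mathfrak b$, while all other legs carry $\mathfrak b^*$. Evaluating the other legs on elements of $\mathfrak b$ gives, up to sign, their iterated bracket along the tree rooted at the head.

A tree with at least $j+2$ legs on strand $m$ thus has weight at least $j+1$ in the last factor. This completes (i).

In (ii), weight $0$ in the last factor forces the head to be the leg on strand $m$. The other factors are then products of elements of $\mathfrak b^*$, and the formula follows.

In (iii), weight $1$ in the last factor forces the head to be one of the two ends. If it is the first end, the last factor lies in $\mathfrak bU(\mathfrak g)$ and contributes nothing. If it is the second, the last factor is
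$$\sum_ae^aA(e_a),\qquad A=\pm\operatorname{ad}x_{i_1}\cdots\operatorname{ad}x_{i_{d-1}}.$$
Its image under $\rho$ is $\sum_a[e^a,A(e_a)]$, and (2.1) gives the formula. ∎

**Lemma 2.2.2.** *(i) A homogeneous element of the free Lie algebra $\operatorname{Lie}_{\mathbb Q}(X_1,\dots,X_{m-1})$ that vanishes identically on every unimodular $\mathfrak b$ is zero.*

*(ii) Let $d\ge2$. If $w^1_{\mathfrak b}\big(\sum_{\mathbf i}c_{\mathbf i}T_{\mathbf i}\big)=0$ for every unimodular $\mathfrak b$, then all $c_{\mathbf i}$ vanish.*

*Proof.* For a word $\mathbf j=j_1\cdots j_r$, consider the traceless matrices of size $r+1$
$$x_i=\sum_{s:\,j_s=i}E_{s,s+1}\qquad(1\le i\le m-1).$$
The $(1,r+1)$ entry of $x_{i_1}\cdots x_{i_r}$ is $1$ if $\mathbf i=\mathbf j$, and $0$ otherwise. Evaluating a Lie element of degree $r$ on these matrices therefore extracts the coefficient of $\mathbf j$ in its associative expansion. This proves (i).

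For (ii), let $V=\mathbb Q^d$ and take all $x_i$ in $\mathfrak{sl}(V)$. Apply Lemma 2.2.1(iii) to the unimodular Lie algebras $\mathfrak{sl}(V)\ltimes V$ and $\mathfrak{sl}(V)$, and subtract. This gives
$$\sum_{\mathbf i}\pm c_{\mathbf i}\operatorname{tr}_V(x_mx_{i_1}\cdots x_{i_{d-1}})=0 .$$
Take the matrices above with $r=d-1$, and take $x_m=E_{d,1}$. Then $c_{\mathbf j}=0$. ∎

## 3. The first two layers of the Goussarov–Habiro Lie algebra

### 3.1. Clasper calculus and realization of diagrams

We use the following known results.

**(C1)** [Hab00, Theorem 5.4]. Let $\Sigma$ be a compact connected oriented surface. Let $L_k(\Sigma,m)$ be the monoid of $C_k$-trivial string links in $\Sigma\times[0,1]$. For $l\ge k$, the quotient $L_k(\Sigma,m)/C_l$ is a group. For $l\ge i+j$,
$$[L_i(\Sigma,m)/C_l,\ L_j(\Sigma,m)/C_l]\subset L_{i+j}(\Sigma,m)/C_l .$$
For the disc, $L(m)/C_l$ is a finitely generated nilpotent group.

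**(C2)** [Dul24, §3.1.4, including the closing remark on integral coefficients]; see also [Hab00, §§4–5] and [MY10, §3.2]. Clasper surgery on the trivial string link defines a surjection
$$R\colon\mathbb Z\mathcal D^T_d(m)\to\mathcal L_dL(m)$$
that satisfies $\mathrm{1T}$, $\mathrm{AS}$, $\mathrm{IHX}$ and $\mathrm{STU}^2$. The last relation, due to Conant, starts from a connected diagram with one cycle and two legs attached to nodes of that cycle. Resolving either node by $\mathrm{STU}$ gives a difference of two trees, and the two differences have the same image under $R$.

The bracket $[R(T),R(T')]$ is a signed sum with one term $R(T'')$ for each pair consisting of a leg of $T$ and a leg of $T'$ on the same strand. The tree $T''$ is obtained by joining these two legs at a new node, whose third edge is a leg on that strand.

**(C3)** [FY09, Lemma 1.2]. Surgery along a simple tree clasper with at least $k+1$ leaves on one strand is realized by self $C_k$-moves on that strand.

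**(C4)** [Hab00, Corollary 6.8]. In any compact oriented $3$-manifold, the difference of two $C_k$-equivalent tangles is an integral combination of resolved singular tangles with $k$ double points.

**(C5)** [Dul24, Theorem 2]. The degree $d$ part of the Kontsevich integral induces a homomorphism
$$Z_d\colon\mathcal L_dL(m)\to\mathcal A^{\mathrm{FI}}_d(m)_{\mathbb Q},\qquad Z_d(R(T))=T .$$

### 3.2. An integral basis

**Lemma 3.2.1.** *Let $T\in\mathcal D^T_d(m)$ have exactly $j\ge1$ legs on strand $m$. Modulo $\mathcal K^{j+1}_d$, the class $R(T)$ does not depend on the order of the legs along the other strands.*

*Proof.* Let $T'$ be obtained from $T$ by exchanging two adjacent legs $a,b$ on a strand other than $m$. Apply the same $\mathrm{AS}$ and $\mathrm{IHX}$ relations to $T$ and $T'$. This reduces us to the case where both are combs with ends $a,b$.

Join $a$ and $b$ at a new node with a single leg on their strand. The resulting diagram has one cycle, and every leg is attached to a node of that cycle. Resolving the new node gives $\pm(T-T')$. Resolving instead the node of a leg on strand $m$ gives a difference of two trees, each with $j+1$ legs on strand $m$. By $\mathrm{STU}^2$, we get $R(T)-R(T')\in\mathcal K_d^{j+1}$. ∎

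Fix a Hall basis of the free Lie ring on $X_1,\dots,X_{m-1}$. For each monomial $u$ in this basis, choose a tree $T_u$ with exactly one leg on strand $m$ and with $u(T_u)=u$.

**Lemma 3.2.2.** *The classes $R(T_u)$ of degree $d$ generate $\mathcal K^1_d/\mathcal K^2_d$. For $d\ge2$ the classes $R(T_{\mathbf i})$ generate $\mathcal K^2_d/\mathcal K^3_d$, and $\mathcal K^2_1=0$.*

*Proof.* The bracket formula in (C2) gives $[\mathcal K^i,\mathcal K^j]\subset\mathcal K^{i+j-1}$. So $\mathcal K^1/\mathcal K^2$ is a Lie ring.

Let $T$ and $T'$ each have exactly one leg on strand $m$. In their bracket, the term that joins those two legs has one leg on strand $m$, and its monomial is $\pm[u(T),u(T')]$. All other terms lie in $\mathcal K^2$.

Let $t_{im}$ be the chord joining strands $i$ and $m$. Lemma 3.2.1 and induction on the degree now show that, for every tree with exactly one leg on strand $m$,
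$$R(T)\equiv\pm\,u(T)\big(R(t_{1m}),\dots,R(t_{m-1,m})\big)\pmod{\mathcal K^2}.$$
Thus $\mathcal K^1/\mathcal K^2$ is a quotient of the free Lie ring, and the Hall monomials generate it additively.

A tree with exactly two legs on strand $m$ is a combination of combs having those legs as ends. If $d\ge2$, Lemma 3.2.1 and $\mathrm{AS}$ identify each such comb with some $\pm T_{\mathbf i}$ modulo $\mathcal K^3_d$. If $d=1$, the tree is an isolated chord. ∎

**Theorem 3.2.3.** *The generators of Lemma 3.2.2 are bases. Moreover, for $x\in\mathcal K^1_d$ and $j=1,2$,*
$$Z_d(x)\in\mathcal I^j\quad\Longrightarrow\quad x\in\mathcal K^{j+1}_d .$$

*Proof.* By (C5) and Lemma 2.2.1(i), the homomorphisms $w^0_{\mathfrak b}Z_d$ factor through $\mathcal K^1_d/\mathcal K^2_d$. They send $R(T_u)$ to $\pm u$. By Lemma 2.2.2(i), no nontrivial integral combination of the $R(T_u)$ is killed by all of them. Hence these classes form a basis, and the maps $w^0_{\mathfrak b}Z_d$ are jointly injective on $\mathcal K^1_d/\mathcal K^2_d$.

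In the same way, the maps $w^1_{\mathfrak b}Z_d$ are defined on $\mathcal K^2_d/\mathcal K^3_d$. Lemma 2.2.2(ii) shows that they are jointly injective and that the $R(T_{\mathbf i})$ form a basis.

If $Z_d(x)\in\mathcal I^1$, then all $w^0_{\mathfrak b}Z_d(x)$ vanish, so $x\in\mathcal K^2_d$. If $Z_d(x)\in\mathcal I^2\subset\mathcal I^1$, then all $w^1_{\mathfrak b}Z_d(x)$ vanish as well, so $x\in\mathcal K^3_d$. ∎

This proves Theorem 5.

### 3.3. The subgroups defined by self moves

Fix $n\ge1$. Put
$$G=L(m)/C_n,\qquad G_d=L_d(m)/C_n\quad(d\le n),$$
and $G_d=1$ for $d>n$. Subgroups of $G$ carry the induced filtration, and quotients carry the image filtration. We write $\operatorname{gr}_d$ for the graded pieces, so that $\operatorname{gr}_dG=\mathcal L_dL(m)$ for $d<n$.

Let $e_i$ delete strand $i$ and put it back as a vertical strand in front of all the others. The maps $e_1,\dots,e_m$ are commuting idempotent endomorphisms of $G$ that preserve the filtration. On graded pieces, $e_i$ kills $R(T)$ if $T$ has a leg on strand $i$, and fixes it otherwise.

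Let $K=\ker e_m$. If $g\in G_d$ and $e_m(g)\in G_{d+1}$, then $g\,e_m(g)^{-1}\in K_d$ has the same class as $g$ in $\operatorname{gr}_dG$. Therefore
$$\operatorname{gr}_dK=\mathcal K^1_d\qquad(d<n).\tag{3.1}$$

The relation generated by $C_n$-moves and self $C_k$-moves on strand $m$ is compatible with concatenation. Its classes thus form a quotient group $G/S^k$, for a normal subgroup $S^k$. These self moves leave the other strands unchanged, so $S^k\subset K$. By (C3) we have $S^{k+1}\subset S^k$.

**Proposition 3.3.1.** *For $j=1,2$ and $d<n$, we have $\operatorname{gr}_dS^j=\mathcal K^{j+1}_d$. In particular, all graded pieces of $K/S^j$ are free abelian.*

*Proof.* The inclusion $\mathcal K_d^{j+1}\subset\operatorname{gr}_dS^j$ follows from (C3).

For the converse, apply (C4) in the exterior of the first $m-1$ strands. It shows that a self $C_j$-move on strand $m$ changes a string link by a combination of singular string links with $j$ double points, all of them self-intersections of strand $m$.

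In the combinatorial Kontsevich integral [LM96], a double point contributes the factor $e^{t/2}-e^{-t/2}$, which is a multiple of the corresponding chord $t$. All other factors are series of chord diagrams. Hence a self $C_j$-move on strand $m$ changes $Z_d$ by an element of $\mathcal I^j$. A $C_n$-move does not change $Z_d$, since $d<n$.

It follows that $Z_d(x)\in\mathcal I^j$ for every $x\in\operatorname{gr}_dS^j$. By (3.1) and Theorem 3.2.3, we get $x\in\mathcal K^{j+1}_d$.

Finally, $\operatorname{gr}_d(K/S^j)=\mathcal K^1_d/\mathcal K^{j+1}_d$ is free abelian by the same theorem. ∎

**Proposition 3.3.2.** *For every $c\ge1$, we have $\Gamma_cS^2\subset S^{2c}$.*

*Proof.* Let $\Sigma$ be the disc with small open discs removed around the first $m-1$ base points, and choose $l\ge\max(n,2c)$. Adding $m-1$ vertical strands to a long knot in $\Sigma\times[0,1]$ turns $C_k$-moves into self $C_k$-moves on strand $m$. We obtain a homomorphism
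$$\iota\colon L_2(\Sigma,1)/C_l\longrightarrow S^2 .$$

Let $T$ have at least three legs on strand $m$. By (C3), the surgery realizing $T$ is obtained from the trivial string link by self $C_2$-moves on strand $m$. Pulling the successive claspers back along the intervening ambient isotopies, we may keep the other strands vertical throughout. So this string link lies in the image of $\iota$.

By Proposition 3.3.1, the image of $\iota$ has the same graded pieces as $S^2$. The filtration is finite, so $\iota$ is onto.

By (C1), the subgroup $\Gamma_c(L_2(\Sigma,1)/C_l)$ is contained in $L_{2c}(\Sigma,1)/C_l$, and $\iota$ maps the latter into $S^{2c}$. ∎

## 4. Application to the Goussarov–Habiro conjecture

### 4.1. Dimension subgroups

The integer $n$ remains fixed. A *filtered group* is a finitely generated group $Q$ with subgroups $Q=Q_1\supset Q_2\supset\cdots$ such that $[Q_i,Q_j]\subset Q_{i+j}$ and $Q_n=1$. It is nilpotent, so its subgroups and quotients are again filtered groups.

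Put $\Delta_0(Q)=\mathbb ZQ$. For $a\ge1$, let $\Delta_a(Q)$ be the span of the products
$$(g_1-1)\cdots(g_r-1),\qquad g_s\in Q_{d_s},\quad d_1+\dots+d_r\ge a .$$
These are two-sided ideals, and $\Delta_a\Delta_b\subset\Delta_{a+b}$. The *dimension subgroup*
$$D(Q)=\{g\in Q: g-1\in\Delta_n(Q)\}$$
is normal in $Q$. A filtration-preserving homomorphism $Q\to Q'$ maps $D(Q)$ into $D(Q')$.

The link with Vassiliev invariants is the following result.

**(C6)** [Hab00, Proposition 6.10]; see also [Mas07, §3]. The map $\mathbb ZL(m)\to\mathbb ZG$ sends every resolved singular string link with $n$ double points into $\Delta_n(G)$.

So for any quotient $Q$ of $G$, the map $L(m)\to\mathbb ZQ/\Delta_n(Q)$ is a Vassiliev invariant of degree $<n$. If it takes the same value on $\gamma$ and $\gamma'$, then $\gamma^{-1}\gamma'\in D(Q)$.

**Lemma 4.1.1.** *If $Q$ has nilpotency class at most $c$, then $D(Q)$ is finite and every prime factor of its order is at most $c$. In particular, $D(Q)=1$ if $Q$ is abelian.*

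*Proof.* Suppose not. Then, for some prime $p>c$, the group $D(Q)$ contains an element $x$ of order $p$ or of infinite order. In a finitely generated nilpotent group, such an element survives in some finite $p$-group quotient [Gru57]. We may therefore assume that $Q$ is a finite $p$-group of class less than $p$ and that $1\ne x\in D(Q)$.

We use the Lazard correspondence [Laz54], [Khu98, Chapter 10]. It makes the set $Q$ a Lie ring whose group law is the Baker–Campbell–Hausdorff series, truncated at length $c$. The coefficients of this truncated series are $p$-integral. Normal subgroups are the ideals, and the group commutator of two normal subgroups equals their Lie bracket. Thus $(Q_i)$ is also a filtration of this Lie ring.

Let $f\colon\mathbb ZQ\to(Q,+)$ be the linear extension of the identity map. By inclusion–exclusion, $f\big((g_1-1)\cdots(g_r-1)\big)$ is the sum of those terms in the Baker–Campbell–Hausdorff series of $g_1,\dots,g_r$ that involve every variable. If $g_s\in Q_{d_s}$, all these terms lie in $Q_{d_1+\dots+d_r}$.

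Hence $f$ vanishes on $\Delta_n(Q)$. Then $f(x-1)=0$, so $x$ is the identity, a contradiction. ∎

**Lemma 4.1.2.** *Let $e$ be a filtration-preserving idempotent endomorphism of $Q$, with kernel $N$ and image $H$. Then $D(Q)=D(N)\rtimes D(H)$.*

*Proof.* We have $Q=N\rtimes H$ and $Q_i=N_iH_i$. Let $Q$ act on $\mathbb ZN$ by
$$(vh)\cdot y=v\,hyh^{-1}\qquad(v\in N,\ h\in H,\ y\in\mathbb ZN).$$
We claim that
$$(g-1)\cdot\Delta_a(N)\subset\Delta_{a+i}(N)\qquad\text{for } g\in Q_i,\ a\ge0.\tag{4.1}$$

This is clear for $g\in N_i$. For $h\in H_i$ and $x\in N_j$ we have
$$hxh^{-1}-x=(hxh^{-1}x^{-1}-1)\,x\in\Delta_{i+j}(N).$$
This gives (4.1) for $g=h$ and $a=0$. For $a\ge1$, it gives (4.1) for $g=h$ by conjugating the factors of a product $(x_1-1)\cdots(x_r-1)$ one at a time. The identity $vh-1=(v-1)h+(h-1)$ then proves (4.1) in general.

It follows that $\Delta_n(Q)\cdot1\subset\Delta_n(N)$. If $g=vh\in D(Q)$, then
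$$v-1=(g-1)\cdot1\in\Delta_n(N),$$
so $v\in D(N)$. Also $h=e(g)\in D(H)$. The reverse inclusion is clear. ∎

**Lemma 4.1.3.** *Let $P$ be a normal subgroup of $Q$. If all graded pieces of $Q/P$ are torsion-free, then $D(Q)=D(P)$.*

*Proof.* We use induction on the total rank of $\operatorname{gr}(Q/P)$. If this rank is zero, then $Q=P$.

Otherwise, let $d$ be the least degree with $\operatorname{gr}_d(Q/P)\neq0$. Then $Q=Q_dP$, and $Q/Q_{d+1}P$ is a nonzero free abelian group. Choose a surjection $\varphi\colon Q\to\mathbb Z$ that kills $Q_{d+1}P$, and an element $g\in Q_d$ with $\varphi(g)=1$.

The map $e(x)=g^{\varphi(x)}$ is an idempotent endomorphism. It preserves the filtration, since it takes values in $Q_d$ and kills $Q_{d+1}$. Its image is abelian. By Lemmas 4.1.1 and 4.1.2, we get $D(Q)=D(N)$, where $N=\ker\varphi$.

The graded pieces of $N/P$ agree with those of $Q/P$, except in degree $d$, where we get a direct summand of corank one. By induction, $D(N)=D(P)$. ∎

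### 4.2. The conjecture up to self moves

**Proposition 4.2.1.** *For every $k\ge1$, the group $D(K/S^k)$ is finite, and every prime factor $p$ of its order satisfies $2p<k$. In particular, it is trivial for $k\le4$.*

*Proof.* Let $j=\min(k,2)$ and $P=S^j/S^k$. By Proposition 3.3.1, the quotient $(K/S^k)/P=K/S^j$ has torsion-free graded pieces. Lemma 4.1.3 gives
$$D(K/S^k)=D(P).$$

If $k\le2$, then $P$ is trivial. Otherwise, put $c=\lceil k/2\rceil-1$. By Proposition 3.3.2,
$$\Gamma_{c+1}S^2\subset S^{2c+2}\subset S^k ,$$
so $P$ has class at most $c$. Lemma 4.1.1 concludes, because $p\le c$ is equivalent to $2p<k$. ∎

**Proof of Theorem 1.** Take $i=m$. Condition (a) implies (b), because $C_n$-moves preserve Vassiliev invariants of degree $<n$.

Assume (b), and let $Q=G/S^k$. By (C6), the map $L(m)\to\mathbb ZQ/\Delta_n(Q)$ is a Vassiliev invariant of degree $<n$. It is unchanged by self $C_k$-moves on strand $m$. Hence the class $\omega$ of $\gamma^{-1}\gamma'$ lies in $D(Q)$.

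Since $S^k\subset K$, the endomorphism $e_m$ descends to $Q$, with kernel $K/S^k$. The hypothesis on deleting strand $m$ gives $e_m(\omega)=1$. By Lemma 4.1.2, we have $\omega\in D(K/S^k)$.

Proposition 4.2.1 gives the assertion about the order of $\omega$. For $k\le4$ it gives $\omega=1$, which is (a). ∎

**Proof of Theorem 2.** Take the prescribed strand to be the first. Let $G^{(k)}$ be the quotient of $G$ by self $C_k$-moves on the strands $2,\dots,m$. By (C6), we have $\gamma^{-1}\gamma'\in D(G)$. It therefore suffices to show that the image of $D(G)$ in $G^{(k)}$ is finite, with order divisible only by primes $p$ such that $2p<k$.

We use induction on $m$. For $m=1$, the group $G$ is abelian, so $D(G)=1$ by Lemma 4.1.1.

For $m\ge2$, the image $H$ of $e_m$ is isomorphic to $L(m-1)/C_n$ as a filtered group. Lemma 4.1.2 gives
$$D(G)=D(K)\rtimes D(H).$$
The image of $D(K)$ in $G^{(k)}$ is a quotient of a subgroup of $D(K/S^k)$, so Proposition 4.2.1 applies to it. The image of $D(H)$ has the required property by induction. The image of $D(G)$ is an extension of a quotient of the second group by the first, so it has the required property too.

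For $k=4$ there is no prime with $2p<k$, and the image is trivial. ∎

**Proof of Corollary 3.** Apply Theorem 2 with $n=km$. A $C_{km}$-move has $km+1$ leaves, so at least $k+1$ of them lie on one strand. By (C3), this move is realized by self $C_k$-moves. The same holds for a self $C_4$-move, since $k\le4$. ∎

### 4.3. Brunnian string links

**Proof of Theorem 4.** Let
$$B=\bigcap_{i=1}^m\ker e_i\subset G .$$
By (C6) and the hypothesis, $\omega=\gamma^{-1}\gamma'$ lies in $D(G)\cap B$. The $e_i$ commute, so $e_{i+1}$ restricts to an idempotent endomorphism of $\ker e_1\cap\dots\cap\ker e_i$. Applying Lemma 4.1.2 successively to these subgroups gives $\omega\in D(B)$.

We claim that $\operatorname{gr}_dB$ is torsion-free for $d\le m$. We may assume $d<n$. The endomorphism
$$\varepsilon=\prod_{i=1}^m(1-e_i)$$
of $\mathcal L_dL(m)$ is the identity on $\operatorname{gr}_dB$. It kills $R(T)$ unless $T$ has a leg on every strand.

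A tree with a leg on every strand and at least three legs on strand $m$ has degree at least $m+1$. So $\varepsilon(\mathcal K^3_d)=0$ for $d\le m$, and therefore
$$\operatorname{gr}_dB\cap\mathcal K^3_d=0 .$$
Thus $\operatorname{gr}_dB$ embeds in $\mathcal K^1_d/\mathcal K^3_d$, which is free abelian by Theorem 3.2.3. This proves the claim.

Lemma 4.1.3 now gives $D(B)=D(B_{m+1})$. Put $c=\lceil n/(m+1)\rceil-1$. Then
$$\Gamma_{c+1}B_{m+1}\subset G_{(c+1)(m+1)}=1 .$$
By Lemma 4.1.1, the order of $\omega$ is finite and its prime factors satisfy $p\le c$, that is, $p(m+1)<n$. If $n\le2m+2$, there is no such prime, and $\omega=1$.

For the last assertion, fix $n$ and assume the conjecture for fewer than $n/2-1$ strands. For $m\ge n/2-1$, argue by induction on $m$. Corresponding proper sub-string links of two $V_n$-equivalent string links are $V_n$-equivalent, hence $C_n$-equivalent by induction. Since $n\le2m+2$, the first part applies. ∎

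## References

[BN95a] D. Bar-Natan, *On the Vassiliev knot invariants*, Topology 34 (1995).

[BN95b] D. Bar-Natan, *Vassiliev homotopy string link invariants*, J. Knot Theory Ramifications 4 (1995).

[BND16] D. Bar-Natan and Z. Dancso, *Finite-type invariants of w-knotted objects, I*, Algebr. Geom. Topol. 16 (2016).

[Dul24] B. Dular, *Primitive Feynman diagrams and the rational Goussarov–Habiro Lie algebra of string links*, arXiv:2406.01093.

[FY09] T. Fleming and A. Yasuhara, *Milnor's invariants and self $C_k$-equivalence*, Proc. Amer. Math. Soc. 137 (2009); arXiv:math/0511477.

[Gou01] M. Goussarov, *Variations of knotted graphs. The geometric technique of $n$-equivalence*, St. Petersburg Math. J. 12 (2001).

[Gru57] K. W. Gruenberg, *Residual properties of infinite soluble groups*, Proc. London Math. Soc. 7 (1957).

[Hab00] K. Habiro, *Claspers and finite type invariants of links*, Geom. Topol. 4 (2000).

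[HL90] N. Habegger and X.-S. Lin, *The classification of links up to link-homotopy*, J. Amer. Math. Soc. 3 (1990).

[HM08] N. Habegger and J.-B. Meilhan, *On the classification of links up to finite type*, arXiv:0804.3548.

[Khu98] E. I. Khukhro, *$p$-Automorphisms of finite $p$-groups*, Cambridge University Press, 1998.

[Laz54] M. Lazard, *Sur les groupes nilpotents et les anneaux de Lie*, Ann. Sci. École Norm. Sup. 71 (1954).

[LM96] T. T. Q. Le and J. Murakami, *The universal Vassiliev–Kontsevich invariant for framed oriented links*, Compositio Math. 102 (1996).

[Mas07] G. Massuyeau, *Finite-type invariants of three-manifolds and the dimension subgroup problem*, J. London Math. Soc. 75 (2007).

[MY10] J.-B. Meilhan and A. Yasuhara, *Characterization of finite type string link invariants of degree $<5$*, Math. Proc. Cambridge Philos. Soc. 148 (2010).

[Pas79] I. B. S. Passi, *Group rings and their augmentation ideals*, Lecture Notes in Math. 715, Springer, 1979.

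[Rip72] E. Rips, *On the fourth integer dimension subgroup*, Israel J. Math. 12 (1972).

[Sta02] T. Stanford, *Some computational results on mod 2 finite-type invariants of knots and string links*, Geom. Topol. Monogr. 4 (2002).

[Tah82] K.-I. Tahara, *Augmentation quotients and dimension subgroups of semidirect products*, Math. Proc. Cambridge Philos. Soc. 91 (1982).
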